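# $S$-matrix positivity without Lorentz invariance at arbitrary density

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the quartic superfluid, the derivatives of the tree-level forward phonon amplitude alternate in sign. Beyond that model, this pattern has been understood only at small chemical potential. We treat any number of scalars, with any $U(1)$-invariant potential, at any chemical potential. If the sound speed obeys $c_s^2\geq 1/3$, or if there is only one charged field, we prove that no singularity of the amplitude is closer to the origin than the nearest exchange pole. For nonzero residues, all high even derivatives are then positive, and the pole locations fix the sign of the high odd ones. We give conditions for either sign in terms of the gap, the screening mass and $c_s$. Renormalizable examples show that odd derivatives can be positive, that any finite number of signs can be reversed, and that positivity can fail at infinitely many orders for every $c_s^2<1/4$. For the quartic model we prove, to all orders, the conjectured sign pattern of the double expansion in $s$ and $\mu^2$.

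## 1 Introduction

In a Lorentz invariant theory, unitarity, analyticity and crossing make the even derivatives of a forward amplitude positive [1, 2]. Cosmological backgrounds and states of finite density break boosts, and one would like to know what is left of this statement there.

Ref. [3] derived a sum rule for the $s^2$ coefficient of the center-of-mass amplitude, and found that coefficient positive in all the UV completions then known. Ref. [4] obtained bounds by assuming analyticity in suitably chosen variables. Correlators are under better control [5, 6]. In particular, microcausality bounds the coefficients of a dispersion relation in units of its radius of convergence [7, 8], which gives upper bounds on that radius.

For amplitudes, the difficulty was exposed by Hui, Kourkoulou, Nicolis, Podo and Zhou [9] and by Creminelli, Delladio, Janssen, Longo and Senatore [10]. Already for one complex scalar with a quartic potential, the tree-level amplitude has a branch cut whose discontinuity is unrelated to unitarity. Nevertheless, writing the forward center-of-mass amplitude as
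$$
\mathcal M(s)=\sum_n a_n s^n ,
$$
ref. [9] found $(-1)^na_n>0$ for all $n\ge2$ in that model. For more general theories it argued, at first order in $\mu^2$ and under smoothness assumptions, that the high odd derivatives share a sign. It left three questions open:

- Does any positivity statement hold at arbitrary chemical potential?
- Can the sign of the odd derivatives be tied to physical quantities such as the sound speed?
- Does a second sign pattern of the quartic model, checked there through order $\mu^{30}s^{30}$, hold to all orders?

We answer the first two for scalar UV completions, and the third in full. The main task is to bound from *below* the distance to the singularities that unitarity does not control. We make no assumption about analyticity or high-energy behavior.

Section 2 describes the theories. Section 3 computes the amplitude and states the main theorem, and section 4 derives the positivity properties. Section 5 gives the counterexamples. The two longer proofs are in the appendices.

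**Conventions:** We work at tree level, with relativistically normalized states. A dot is the bilinear product in field space, without complex conjugation, and $|\cdot|$ is the Hermitian norm. We write $k^2$ for the squared spatial momentum. Inequalities between Hermitian matrices are inequalities between quadratic forms.

## 2 Weakly coupled scalar models for a relativistic superfluid

Consider finitely many real scalars $\varphi$, with a smooth potential $V$ invariant under $\varphi\to e^{\theta T}\varphi$, where $T$ is real and antisymmetric. At chemical potential $\mu>0$,
$$
\mathcal L=\tfrac12(\partial\varphi)^2+\mu\,\dot\varphi\cdot T\varphi-U(\varphi),\qquad U=V-\tfrac12\mu^2|T\varphi|^2 . \tag{2.1}
$$
Fermions do not contribute to scalar amplitudes at tree level, so this covers the scalar condensates of all renormalizable theories without gauge fields.

Let $v$ be a minimum of $U$ with $Tv\neq0$. Let $A$, $U_3$ and $U_4$ be the second, third and fourth derivatives of $U$ at $v$. We assume that the kernel of $A\ge 0$ is spanned by the Goldstone direction $e=Tv/|Tv|$. Define
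$$
\tau=2\mu T,\qquad b=\tau e ,
$$
so that $b$ is nonzero and orthogonal to $e$. A subscript $\perp$ denotes the block of a matrix on the complement of $e$. The propagator is $-iK^{-1}$, with
$$
K(\omega,k^2)=H(\omega)-\omega^2+k^2,\qquad H(\omega)=A-i\omega\tau=H(-\omega)^T . \tag{2.2}
$$

### 2.1 The phonon and its $Z$ factors

Let $\ell(\omega)$ be the eigenvalue of $H(\omega)$ that vanishes at $\omega=0$. It is even in $\omega$, and the phonon dispersion relation is $k^2=\omega^2-\ell$. Writing the eigenvector as $\psi=e+\chi$, with $\chi\perp e$, we have
$$
\ell=i\omega\, b\cdot\chi,\qquad (A_\perp-i\omega\tau_\perp-\ell)\chi=i\omega b . \tag{2.3}
$$
At small $\omega$ this gives the sound speed,
$$
\beta\equiv \frac1{c_s^2}-1=b\cdot A_\perp^{-1}b . \tag{2.4}
$$
The left eigenvector is $\tilde\psi(\omega)=\psi(-\omega)$, which equals $\bar\psi$ for real $\omega$. The residue of the propagator in $\omega^2$ gives
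$$
Z\bar Z^T=\frac{\psi\tilde\psi^T}{\mathcal N},\qquad \mathcal N=(\tilde\psi\cdot\psi)\,\frac{dk^2}{d\omega^2}. \tag{2.5}
$$
We will also use $\psi_\pm=(\psi\pm\tilde\psi)/2$, which obey
$$
(A-\ell)\psi_\pm=i\omega\tau\psi_\mp,\qquad e\cdot\psi_+=1,\qquad e\cdot\psi_-=0,\qquad b\cdot\psi_+=0 . \tag{2.6}
$$
The last relation is the $e$ component of the equation for $\psi_-$.

### 2.2 The screening mass and the gap

Without boosts there are two distinct notions of lightest mass. The *screening mass* $m$ governs the decay of static massive perturbations: $m^2$ is the lowest eigenvalue of $A_\perp$. The *gap* $\Delta$ is the smallest positive root of $\det K(E,0)$.

All roots of this even polynomial are real. Indeed, a null vector $z$ gives the equation $z^\dagger Az-Ez^\dagger i\tau z-E^2|z|^2=0$, whose coefficients are real and whose discriminant is nonnegative.

The Schur complement of the entry $K_{ee}=-E^2$ in $K(E,0)$ is
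$$
G(E)=S_E-iE\tau_\perp,\qquad S_E=A_\perp+bb^T-E^2 .
$$
Since $G(0)>0$, we have $G(E)>0$ for $|E|<\Delta$ and $G(\pm\Delta)\geq0$. Evaluating $G(E)$ on $\pm(x/E)p+iq$, with $x$ real and $p,q\perp e$ real, we obtain
$$
2|x\,p\cdot\tau q|\le \frac{x^2}{E^2}\,p\cdot S_Ep+q\cdot S_Eq,\qquad 0<E\le\Delta . \tag{2.7}
$$
The gap thus limits how strongly the chemical potential can mix the massive fields.

## 3 The forward amplitude and its analytic structure

### 3.1 The amplitude

Take two phonons of energy $\omega$ and opposite momenta, so that $s=4\omega^2$. Define
$$
J=U_3(\psi,\psi,\cdot),\qquad \tilde J=U_3(\tilde\psi,\tilde\psi,\cdot),\qquad j=U_3(\tilde\psi,\psi,\cdot).
$$
Differentiating the identity $\nabla U\cdot T\varphi=0$ twice gives
$$
U_3(p,q,Tv)=p\cdot[T,A]q . \tag{3.1}
$$
Since $[T,A]=[T,H]$, it follows that $e\cdot j=0$. There is therefore no $1/t$ pole. The LSZ formula of [9, 10], which contracts the amputated correlator with the $Z$ factors, gives at $t=0$
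$$
\mathcal M=\frac1{\mathcal N^2}\Big[-U_4(\psi,\psi,\tilde\psi,\tilde\psi)+\tilde J\cdot K(2\omega,0)^{-1}J+j\cdot A_\perp^{-1}j+j\cdot(A_\perp+4k^2)^{-1}j\Big]. \tag{3.2}
$$
This expression is even in $\omega$, and it is regular at $\omega=0$. To see the latter, note that the $ee$ entry of $K^{-1}$ is $O(\omega^{-2})$, the mixed entries are $O(\omega^{-1})$ and the others are regular, while $e\cdot J=O(\omega)$ by (3.1).

Besides the $s$-channel poles, which are real and positive, there are three possible sources of singularities:

- branch points, where $\ell$ meets another eigenvalue of $H$;
- zeros of $dk^2/d\omega^2$;
- solutions of $\det(A_\perp+4k^2)=0$, which need not be real.

### 3.2 The real axis

Everything in this subsection holds for any sound speed.

**Positive $s$.** For $0<\omega<\Delta$, positivity of $G(\omega)$ implies that $H(\omega)-\omega^2$ has exactly one nonpositive eigenvalue. The lowest eigenvalue of $H$ is therefore simple, and it is $\ell$. Its eigenvector has a component along $e$, because otherwise we would have $b\cdot\chi=0$ and $\chi^\dagger G\chi\leq0$. As the lowest eigenvalue of an affine Hermitian family, $\ell$ is concave. It is also even, so $dk^2/d\omega^2\ge1$.

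Hence $\mathcal M$ is regular on $[0,s_1)$, where $s_1=\Delta^2$. On the kernel of $K(\Delta,0)$, the form $-\Delta\,\partial_EK$ equals $A+\Delta^2>0$. The pole at $s_1$ is thus at most simple, with
$$
\mathcal M=\frac{\rho_1}{s_1-s}+\text{regular},\qquad\rho_1\ge0 . \tag{3.3}
$$

**Negative $s$.** Set $\omega=iw$, so that $H=A+w\tau$ is real. Any real eigenvector $\psi_0e+\chi$ of $A\pm w\tau$ with real eigenvalue $\ell<m^2/2$ satisfies
$$
m^2|\chi|^2\le\chi\cdot A\chi=\ell\,(\psi_0^2+|\chi|^2).
$$
Hence $\ell\ge0$ and $|\chi|<|\psi_0|$. The eigenspace is then one-dimensional, and the left and right eigenvectors are not orthogonal, so the eigenvalue is simple.

The phonon branch therefore stays real and analytic, with $\tilde\psi\cdot\psi>0$, as long as $\ell<m^2/2$. In this range (2.6) gives
$$
(\tilde\psi\cdot\psi)\,w\frac{d\ell}{dw}=w\,\tilde\psi\cdot\tau\psi=2\,\psi_-\cdot(A-\ell)\psi_-\ge0 ,
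$$
so again $dk^2/d\omega^2\geq 1$. It follows that $-k^2=w^2+\ell$ increases monotonically until it reaches $m^2/4$. We define $w_2$ and $s_2$ by
$$
w_2^2+\ell(iw_2)=\frac{m^2}4,\qquad s_2=-4w_2^2 . \tag{3.4}
$$
The amplitude is regular on $(s_2,0]$. Since $j$ is real there, the last term of (3.2) gives
$$
\mathcal M=\frac{\rho_2}{s-s_2}+\text{regular},\qquad\rho_2\ge0 . \tag{3.5}
$$
The residue $\rho_1$ vanishes only if $J$ is orthogonal to all modes of gap $\Delta$. The residue $\rho_2$ vanishes only if $j$ is orthogonal to all modes of screening mass $m$.

**A bound on the mixing.** Let $0<w\le w_2$ and $0<E\le\Delta$, and suppose $\ell=\ell(iw)\le E^2$. We claim that every real $p\perp e$ obeys
$$
w^2(b\cdot p)^2\le\ell\;p\cdot\Big(A-\ell+\frac{w^2}{E^2}S_E\Big)p . \tag{3.6}
$$
Write $\psi_+=e+q$. Using (2.6),
$$
0\le(p-\psi_-)\cdot(A-\ell)(p-\psi_-)=p\cdot(A-\ell)p+2w\,b\cdot p+\ell+\big[2w\,p\cdot\tau q-q\cdot(A-\ell)q\big].
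$$
Because $b\cdot q=0$ and $\ell\le E^2$, eq. (2.7) bounds the square bracket by $(w^2/E^2)\,p\cdot S_Ep$. The resulting quadratic polynomial in the scale of $p$ is nonnegative. The condition on its discriminant is (3.6).

### 3.3 The complex plane

Our main result is that nothing off the real axis comes closer to the origin than these poles. Let $R=\min(s_1,|s_2|)$.

**Theorem 1.** *Suppose that $c_s^2\ge1/3$, or that there is only one charged complex field (that is, $T$ has rank two). Then, for any potential and any $\mu$, the amplitude is analytic on the closed disk $|s|\le R$, except for the poles (3.3) and (3.5) when they lie on its boundary.*

The proof is in appendix A. It places no restriction on the number of fields, their charges, or the ratios of their masses.

## 4 Positivity properties

### 4.1 High derivatives at arbitrary density

Under the hypotheses of Theorem 1, subtracting the two poles from $\mathcal M$ leaves a function analytic on a closed disk of some radius $R'>R$. Cauchy's estimate then gives
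$$
a_n=\frac{\rho_1}{s_1^{\,n+1}}+(-1)^n\frac{\rho_2}{|s_2|^{n+1}}+O(R'^{-n}). \tag{4.1}
$$
Suppose that a pole on $|s|=R$ has nonzero residue. Then, for all large $k$,
$$
\mathcal M^{(2k)}(0)>0,\qquad \operatorname{sign}\mathcal M^{(2k+1)}(0)=-\operatorname{sign}(s_1+s_2), \tag{4.2}
$$
where the second statement requires $s_1+s_2\ne0$. The sign rule of [9] follows by expanding $s_1+s_2$ to first order in $\mu^2$.

### 4.2 The role of the sound speed

The point $s_2$ lies at unphysical energy, but its position is constrained by the measurable quantities $\Delta$, $m$ and $c_s$.

**Theorem 2.** *In every theory of section 2,*
$$
\frac{m^2}{\Delta^2}\le\frac5{1+4c_s^2}\quad\Longrightarrow\quad s_1+s_2>0, \tag{4.3}
$$
$$
\frac{m^2}{\Delta^2}>\frac{2-c_s^2+2\sqrt{1-c_s^2+c_s^4}}{3c_s^2}\quad\Longrightarrow\quad s_1+s_2<0 . \tag{4.4}
$$

When (4.2) applies, the high odd derivatives are negative in the first case and positive in the second.

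*Proof.* Suppose $s_1+s_2\le0$. Then $w=\Delta/2\le w_2$, so $m^2\ge\Delta^2+4\ell$ with $\ell=\ell(i\Delta/2)$. We claim that
$$
\ell>\Delta^2\,\frac{1-c_s^2}{1+4c_s^2}.
$$
This is clear if $\ell>\Delta^2$. Otherwise use (3.6) with $E=\Delta$ and $p=A_\perp^{-1}b$, for which $b\cdot p=p\cdot Ap=\beta$. It gives $\Delta^2\beta/4<\ell\,[1+(1+\beta)/4]$, which is the claim. Thus $m^2>5\Delta^2/(1+4c_s^2)$, proving (4.3).

For (4.4), note that at $\omega=iw$ eq. (2.3) gives $\ell=-w\,b\cdot\chi=\chi\cdot(A-\ell)\chi$. The Cauchy–Schwarz inequality gives $\ell^2\le w^2\beta\,\chi\cdot A\chi$, and therefore $\ell(1-\ell/m^2)\le\beta w^2$. By (3.4), the function
$$
\Big(\frac{m^2}4-w^2\Big)\Big(\frac34+\frac{w^2}{m^2}\Big)-\beta w^2
$$
is nonpositive at $w_2$. It decreases with $w^2$, so if $s_1+s_2\ge0$ it is also nonpositive at $w=\Delta/2$. With $q=m^2/\Delta^2$, this reads $3q^2-(2+4\beta)q-1\le0$. The positive root of the quadratic is the threshold in (4.4). ∎

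With one charged field we have $\tau=be^T-eb^T$, so $\tau_\perp=0$. Then $\Delta^2$ is the lowest eigenvalue of $A_\perp+bb^T$, which gives $\Delta\ge m$, and (4.3) applies. Thus, **for one charged field and any number of neutral ones, the high derivatives alternate in sign at every density**, provided $\rho_2\neq0$.

We can also evaluate the combination left undetermined in [9]. Suppose the symmetry is already broken at $\mu=0$. Label the eigenvectors of $A$ by $0,1,2,\dots$, in order of increasing eigenvalue $m_j^2$, and take $m_1=m$ nondegenerate. Equations (2.3) and (3.4) give $|s_2|=c_s^2m^2+O(\mu^4)$. Second-order perturbation theory for $H$ gives $\Delta^2$, and the result is
$$
s_1+s_2=4\mu^2m^2\bigg[\sum_{j\ge1}\frac{T_{0j}^2}{m_j^2}+\frac{T_{01}^2}{m^2}-\sum_{j\ge2}\frac{T_{1j}^2}{m_j^2-m^2}\bigg]+O(\mu^4). \tag{4.5}
$$
The negative term requires a second charged field.

### 4.3 The quartic model to all orders

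For $V=-M^2|\Phi|^2+\lambda|\Phi|^4$ we have $m^2=2(M^2+\mu^2)$ and $\beta=4\mu^2/m^2$. Set
$$
\sigma=\frac s{m^2},\qquad r=\sqrt{1+\beta\sigma},\qquad P=\frac2{1+r}.
$$
In appendix B we reduce (3.2) to
$$
\mathcal M=\frac{2\lambda\sigma^2}{(r+\beta)^2}\bigg[\frac{\beta^2P^2}2+\frac{(1-\beta P/2)^2}{1+\beta-\sigma}+\frac1{1+\sigma+\beta\sigma P}\bigg]. \tag{4.6}
$$
This reproduces the $s^2$ coefficient and the high-energy limit $4\lambda$ found in [9].

**Theorem 3.** *(i) For every $0<c_s<1$, the amplitude (4.6) has $(-1)^na_n>0$ for all $n\ge2$.*

*(ii) For $M^2>0$, write $\mathcal M=\sum b_{k,n}(\mu^2/M^2)^ks^n$. Then $(-1)^kb_{k,n}>0$ for all $k\ge1$ and $n\ge2$.*

Part (i) was obtained in [9] for $M^2>0$, where $c_s^2>1/3$. Our proof also covers $M^2\le0$, down to the nonrelativistic Bose gas. Part (ii) is the pattern that [9] checked to finite order. Both are proved in appendix B.

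## 5 Beyond our assumptions

We now show that (4.2) cannot be strengthened in three natural ways. All the examples are renormalizable, with potentials bounded below. They can be made arbitrarily weakly coupled by the replacement $V(\varphi)\to g^{-2}V(g\varphi)$, which preserves $A$ and multiplies $\mathcal M$ by $g^2$.

### 5.1 Positive odd derivatives

Take two fields of unit charge and, in suitable units,
$$
V=9\Big(|\Phi_1|^2-\tfrac12+\tfrac23\,\mathrm{Re}\,\Phi_1^*\Phi_2\Big)^2+7|\Phi_2|^2+|\Phi_2|^4 .
$$
At $\mu=0$, expand around the minimum as
$$
\Phi_1=\frac{1+h+i\pi}{\sqrt2},\qquad\Phi_2=\frac{h'+i\pi'}{\sqrt2}. \tag{5.1}
$$
The massive states are $(2h'-h)/\sqrt5$, $\pi'$ and $(2h+h')/\sqrt5$, with squared masses $6$, $7$ and $21$. The bracket in (4.5) equals
$$
\Big(\frac1{30}+\frac4{105}\Big)+\frac1{30}-\frac45=-\frac{73}{105}.
$$
By (3.1), the lightest state couples to two Goldstones with strength proportional to $T_{01}\ne0$. At small $\mu$ we therefore have $\rho_1>0$ and $c_s^2>1/3$. By (4.2), all high derivatives are positive. Negativity of the odd ones is not universal, even for arbitrarily weak Lorentz breaking.

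### 5.2 Reversing the low derivatives

Fix $0<c_s<1$ and an integer $n_0\geq2$. Take the quartic model with this sound speed, and add a neutral scalar $S$:
$$
U=\lambda I^2+\tfrac12\Lambda^2(S-\kappa I)^2+\delta\, S^4,\qquad I=|\Phi|^2-\tfrac12v^2 .
$$
By (2.4), the sound speed is unchanged. The coupling $\delta>0$ affects neither $A$ nor $U_3$, so it enters $\mathcal M$ only through the term $-24\delta\,(\psi_S\tilde\psi_S/\mathcal N)^2$.

The eigenvalue equation gives $\psi_S=\kappa v\psi_h/(1-\ell/\Lambda^2)$, where $h$ is the radial direction. As $\kappa\to0$, the formulae of appendix B give, coefficient by coefficient,
$$
\frac1{(\kappa v)^4}\Big(\frac{\psi_S\tilde\psi_S}{\mathcal N}\Big)^2\to\frac{\beta^2\sigma^2P^2}{16(r+\beta)^2(1-\ell/\Lambda^2)^4},\qquad\ell=\lambda v^2(1-r).
$$
In powers of $-\sigma$, the series $P$ has positive coefficients and $1-r$ has nonnegative ones. The limit therefore has strictly positive coefficients from second order on. Taking first $\kappa$ small and then $\delta$ large, we obtain
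$$
(-1)^na_n<0\qquad\text{for all }2\le n\le n_0 .
$$
There is thus no model-independent order at which (4.2) sets in. In particular $a_2<0$, so these are weakly coupled UV completions that violate the positivity condition studied in [3], at any subluminal sound speed. The mechanism, the transfer of a massive field's self-coupling to the Goldstone through mixing, is familiar from quasi-single-field inflation [11].

### 5.3 Slow sound

Fix any $c_s^2<1/4$, so that $\beta>3$. We construct a theory in which both $a_{2k}$ and $a_{2k+1}$ take each sign infinitely often.

Use the fields (5.1), and define $I_1=|\Phi_1|^2-\frac12$ and $I_2+iI_3=2\Phi_1^*\Phi_2$. Let
$$
U=\tfrac12(I_1\cos\theta+I_2\sin\theta)^2+\tfrac12\Lambda^2I_3^2+\tfrac12\Lambda^4(I_2\cos\theta-I_1\sin\theta)^2+\kappa|\Phi_2|^4 ,
$$
with $\kappa>0$, and choose $\mu$ and $\theta$ so that
$$
4\mu^2\cos^2\theta=\beta-\frac{\alpha}{\Lambda^2},\qquad4\mu^2\sin^2\theta=\alpha\Lambda^2 .
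$$
The eigenvalues of $A$ are $0,1,\Lambda^2,\Lambda^4$. In that basis the nonzero entries of $\tau$ have $|\tau_{01}|=|\tau_{23}|=2\mu\cos\theta$ and $|\tau_{12}|=|\tau_{03}|=2\mu\sin\theta$. Equation (2.4) returns the chosen sound speed. As $\Lambda\to\infty$ at fixed $\alpha$,
$$
\Lambda^{-6}\det(H-\ell)\to\ell^2-(1-\alpha\omega^2)\ell-\beta\omega^2 , \tag{5.2}
$$
locally uniformly in $\omega$ and $\ell$.

In this limit $s_1=(1+\beta)/(1+\alpha)$. At $\omega=iw_2$, eq. (5.2) gives $\ell<\beta/\alpha$, so $|s_2|>1-4\beta/\alpha$. For $\alpha>2\beta$, the discriminant of (5.2) has two simple zeros in the right half plane:
$$
s_\pm=\frac4{\alpha^2}\Big(\alpha-2\beta\pm2i\sqrt{\beta(\alpha-\beta)}\Big),\qquad|s_\pm|=\frac4\alpha .
$$
Since $\beta>3$, we can fix a large $\alpha$ and a radius $R_0$ with $|s_\pm|<R_0<R$.

By Rouché's theorem, this structure persists at large finite $\Lambda$. In $|s|<R_0$ the two light eigenvalues are the roots of a quadratic with analytic coefficients, whose discriminant has only two simple zeros, near $s_\pm$. A loop from the origin through the right half plane, around one of them, exchanges the two eigenvalues. It leaves $\mathcal M(-s)$ unchanged.

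Now $\mathcal M=\mathcal M_0-\kappa W$, where $W$ is the contact term of $|\Phi_2|^4$, and neither $\mathcal M_0$ nor $W$ depends on $\kappa$. On the first sheet $W$ vanishes at $s=0$. On the second it does not, because there the eigenvector at $s=0$ has a component along $h'$. So, for all $\kappa$ with at most one exception, the loop changes $\mathcal M(s)$. Both $\mathcal M(s)+\mathcal M(-s)$ and $\mathcal M(s)-\mathcal M(-s)$ then have radius of convergence smaller than $R$.

By section 3.2, both functions are regular on $(-R,R)$. Pringsheim's theorem [12] states that a power series with nonnegative coefficients and finite radius of convergence is singular at the positive point of its circle of convergence. Applying it in the variable $s^2$, we conclude that neither $a_{2k}$ nor $a_{2k+1}$ can eventually keep one sign.

## 6 Discussion

The tree-level branch cuts of a scalar superfluid do not spoil positivity at high order, as long as $c_s^2\ge1/3$ or there is a single charged field. The gap and the screening mass then constrain the mixing enough to keep all other singularities beyond the nearest exchange pole. What holds in general is the rule (4.2). The negative sign of the odd derivatives, and the validity of the pattern from $n=2$ on, depend on the model.

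Some condition on the sound speed is necessary in multi-field theories. The optimal threshold in Theorem 1 lies between $c_s^2=1/4$ and $c_s^2=1/3$, and we have not determined it. We have also not treated gauge fields, curved field spaces or loops. For loops, the instability of the phonon discussed in [9, 10] would have to be addressed first.

## A Proof of Theorem 1

Let $X=\omega^2$. By (3.2) and section 3.2, it is enough to show three things on the disk $|s|\le R$:

1. The eigenvalue $\ell$ stays simple, with $e\cdot\psi\ne0$.
2. $dk^2/dX\neq0$.
3. $A_\perp+4k^2$ is invertible, except at $s_2$.

### A.1 One charged field

Here $\tau_\perp=0$ and $R=|s_2|$. Equation (2.3) becomes $\ell=-XF_0(\ell)$, with $F_0(\ell)=b\cdot(A_\perp-\ell)^{-1}b$.

Let $\ell_2=\ell(iw_2)<m^2/4$, so that $w_2^2F_0(\ell_2)=\ell_2$. For $|X|\le w_2^2$ and $|\ell|\le\ell_2$,
$$
|XF_0|\le\ell_2,\qquad|XF_0'|\le\frac{\ell_2}{m^2-\ell_2}<\frac13 .
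$$
The map $\ell\mapsto-XF_0(\ell)$ is therefore a contraction of the disk $|\ell|\le\ell_2$. Its fixed point is simple and analytic in $X$.

We have $\tilde\psi\cdot\psi=1+XF_0'$, and $\mathcal N=1+XF_0'+F_0$ has positive real part. Finally $|k^2|\le w_2^2+\ell_2=m^2/4$, and $k^2=-m^2/4$ requires $X=-w_2^2$. All three properties follow.

### A.2 Any number of charged fields

Assume $\beta\le2$, and choose units in which $R=4$. The disk is then $|\omega|\le1$, and
$$
\Delta\ge2,\qquad w_2\ge1,\qquad m^2\ge4 .
$$
Define
$$
\nu=m^2-3\ge1,\qquad\gamma=b\cdot(A_\perp-3)^{-1}b=\max_{p\perp e}\frac{(b\cdot p)^2}{p\cdot(A-3)p},
$$
where $p$ runs over real nonzero vectors.

**A preliminary bound.** We first show that
$$
\gamma<3,\qquad\gamma<\nu/2 . \tag{A.1}
$$
If $m^2>9$, then $A_\perp-3>\frac23A_\perp$, so $\gamma<\frac32\beta\le3<\nu/2$. This is the only place where the sound speed is used.

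If $m^2\le9$, then $\ell(i)\le L\equiv m^2/4-1<4$, and we may use (3.6) with $w=1$ and $E=2$. For a unit vector $p$, set $a=p\cdot Ap\ge m^2$ and $c=(b\cdot p)^2$. Then
$$
4c\le\ell\,(5a+c-4-4\ell).
$$
The right side increases with $\ell$ on $[0,L]$. Replacing $\ell$ by $L$ gives
$$
c\le\frac{(m^2-4)(5a-m^2)}{20-m^2}.
$$
The ratio $(5a-m^2)/(a-3)$ decreases with $a$. Also $4\nu^2-3m^2(m^2-4)=(m^2-6)^2\ge0$. Hence
$$
\gamma\le\frac{4m^2(m^2-4)}{(20-m^2)\,\nu}\le\frac{16}{33}\,\nu<\frac\nu2\le3 .
$$

**Step 1: no level crossing.** We use an inertia argument in the style of [13]. Let $\Gamma=1-2ee^T$, $\omega=x+iy$ and $z=z_0e+\chi$, with $\chi\perp e$. Choose the phase of $z$ so that $\chi=p+iq$, with $p,q$ real and $b\cdot q=0$. Then
$$
\mathrm{Re}\,z^\dagger\Gamma(H-3)z=3|z_0|^2+2y\,(b\cdot p)\,\mathrm{Re}\,z_0+p\cdot(A-3)p+q\cdot(A-3)q+2x\,p\cdot\tau q .
$$
The first two terms sum to at least $-y^2(b\cdot p)^2/3$. For the last one we use (2.7) with $E=2$, together with $p\cdot S_2p\le(1+\gamma)\,p\cdot(A-3)p$. This gives
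$$
\mathrm{Re}\,z^\dagger\Gamma(H-3)z\ge\Big(1-\frac{1+\gamma}4x^2-\frac\gamma3y^2\Big)\,p\cdot(A-3)p+|q|^2 .
$$
By (A.1), the right side is positive for $|\omega|\le1$ and $\chi\ne0$. If $\chi=0$, the form equals $3|z_0|^2$. Thus any eigenvector $z$, with eigenvalue $\ell'$, obeys
$$
(\mathrm{Re}\,\ell'-3)\,(|\chi|^2-|z_0|^2)>0 .
$$
No eigenvalue can cross the line $\mathrm{Re}\,\ell'=3$. At $\omega=0$ exactly one lies to its left. So throughout the disk $\ell$ is simple, $e\cdot\psi\neq0$, and
$$
\mathrm{Re}\,\ell<3 . \tag{A.2}
$$

**Step 2: no zeros of $dk^2/dX$.** At $X=0$ the derivative is $1/c_s^2$, so take $X\ne0$. Define
$$
N=A_\perp+bb^T+k^2-X,\qquad Q=(N-i\omega\tau_\perp)^{-1},\qquad F(X,k^2)=b\cdot Qb .
$$
The estimates below show that $Q$ exists on the phonon branch. From (2.3), $Q^{-1}\chi=(ik^2/\omega)\,b$, and hence
$$
X=k^2(1-F).
$$
If $dk^2/dX$ vanished, differentiation would give $1=-k^2\partial_XF$, and therefore $F-X\partial_XF=1$. We show that in fact $|F-X\partial_XF|<1$.

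Let $\Sigma=A_\perp+bb^T-3\ge\nu$. By (A.2), $N=\Sigma+3-\ell$ has the same real eigenvectors as $\Sigma$, with eigenvalues of larger modulus. Moreover, $G(\pm2)\ge0$ gives $\pm2i\tau_\perp\le\Sigma$. Setting
$$
C=i\omega N^{-1/2}\tau_\perp N^{-1/2},\qquad d=N^{-1/2}b,
$$
we have
$$
C^T=-C,\qquad\|C\|\le\frac12,\qquad|d|^2\le b\cdot\Sigma^{-1}b=\frac\gamma{1+\gamma}.
$$
Now $F=d\cdot(1-C)^{-1}d$ and $X\partial_XF=b\cdot Q\,(X+\frac i2\omega\tau_\perp)\,Qb$. Odd powers of $C$ drop out between the two $d$'s, so
$$
F-X\partial_XF=\sum_{n\ge0}(1-n)\,d\cdot C^{2n}d\;-\;X\,b\cdot Q^2b . \tag{A.3}
$$
The sum has modulus at most $\big(1+\sum_{n\ge2}(n-1)4^{-n}\big)|d|^2=\frac{10}9|d|^2$.

For the last term, write $Qb=f+h$ and $Q^Tb=f-h$, where
$$
f=N^{-1}b+N^{-1/2}\frac{C^2}{1-C^2}\,d,\qquad h=N^{-1/2}\frac C{1-C^2}\,d .
$$
Since $\Sigma^{-1}b=(A_\perp-3)^{-1}b/(1+\gamma)$, we have $|N^{-1}b|\le\sqrt{\gamma/\nu}\,/(1+\gamma)$. Therefore
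$$
|b\cdot Q^2b|\le|f|^2+|h|^2\le\frac\gamma{\nu(1+\gamma)}\bigg[\Big(\frac1{\sqrt{1+\gamma}}+\frac13\Big)^2+\frac49\bigg].
$$
We use the elementary inequality $(u+\frac13)^2\le\frac53u^2+\frac5{18}$. We also use $\gamma/\nu\le\min(\gamma,\frac12)$, which follows from $\nu\geq1$ and (A.1). Then
$$
(1+\gamma)\,|F-X\partial_XF|\le\gamma+g(\gamma),\qquad g(\gamma)=\frac\gamma9+\min\big(\gamma,\tfrac12\big)\Big(\frac5{3(1+\gamma)}+\frac{13}{18}\Big).
$$
The function $g$ increases on $[0,\frac12]$ and is convex on $[\frac12,3]$, with $g(\frac12)=\frac{35}{36}$ and $g(3)=\frac{65}{72}$. Thus $g<1$, as required.

**Step 3: no other $u$-channel poles.** Suppose $A_\perp+4k^2$ is singular. Then $k^2$ is real, $k^2\le-m^2/4$ and $\omega\neq0$. By (A.2) we also have $k^2>-4\ge-m^2$.

The numbers $\alpha_\pm=\psi_\pm^\dagger(A+k^2)\psi_\pm$ are real, and $\alpha_-\ge0$ because $\psi_-\perp e$. By (2.6),
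$$
\frac{\alpha_\pm}\omega-\omega|\psi_\pm|^2=\psi_\pm^\dagger\, i\tau\,\psi_\mp .
$$
The right sides for the two signs are complex conjugates, so
$$
\bar\omega\Big(\frac{\alpha_+}{|\omega|^2}+|\psi_-|^2\Big)=\omega\Big(\frac{\alpha_-}{|\omega|^2}+|\psi_+|^2\Big).
$$
The last parenthesis is positive. Hence $\omega/\bar\omega$ is real, and so is $s$. By section 3.2, the only possibility is $s=s_2$. ∎

## B Positivity properties of the quartic model

### B.1 The closed form

In the basis of Goldstone and radial directions, (2.3) and (2.5) give
$$
\ell=\tfrac12m^2(1-r),\qquad\psi=(1,i\eta),\qquad\eta=\frac{2\mu\omega P}{m^2},\qquad\eta^2=\tfrac14\beta\sigma P^2=1-P,\qquad\mathcal N=P(r+\beta).
$$
With $m^2=2\lambda v^2$, the vertices are
$$
J=2\lambda v\,(2i\eta,\,1-3\eta^2),\qquad j=2\lambda v\,(0,\,1+3\eta^2),\qquad U_4(\psi,\psi,\tilde\psi,\tilde\psi)=2\lambda(3+2\eta^2+3\eta^4).
$$
Let $\xi=\beta\sigma P$. Then $1-3\eta^2=P(1-\xi/2)$, $1+3\eta^2=P(1+\xi)$ and $4k^2=m^2(\sigma+\xi)$. In units of $2\lambda P^2$, the terms in the bracket of (3.2) are
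$$
\begin{aligned}
\text{contact and }t\text{-channel}:&\quad-2+\tfrac12\xi^2,\\
s\text{-channel}:&\quad-\beta+\frac{(1+\beta-\xi/2)^2}{1+\beta-\sigma}=1+\sigma-\xi+\frac{(\sigma-\xi/2)^2}{1+\beta-\sigma},\\
u\text{-channel}:&\quad\frac{(1+\xi)^2}{1+\sigma+\xi}=1-\sigma+\xi+\frac{\sigma^2}{1+\sigma+\xi}.
\end{aligned}
$$
Their sum gives (4.6). In what follows we use the expansion
$$
P=\frac2{1+\sqrt{1-u}}=\sum_{j\ge0}p_ju^j,\qquad u=-\beta\sigma .
$$
Here $p_j$ is $4^{-j}$ times a Catalan number, so $p_j>0$, $p_0=1$ and $\sum_{j\ge1}p_j=1$. The series $1-r=uP/2$ also has nonnegative coefficients.

### B.2 Alternation in $s$

Set $\sigma=-x$, with $\beta>0$. The factor $(r+\beta)^{-2}=[1+\beta-(1-r)]^{-2}$ has positive coefficients in $x$. It suffices to prove the same for the bracket in (4.6). Its constant term is positive, so consider the coefficient of $x^n$ with $n\ge1$.

The first term contributes positively. The third, $(1-x-\beta xP)^{-1}$, contributes at least $(1+\beta)^n$.

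For the second, write $(1-\beta P/2)^2=\sum q_ju^j$. Then $\sum|q_j|\le(1+\beta)^2$ and $q_j\ge-\beta$. Its contribution is
$$
\sum_{j=0}^n\frac{(-1)^{n-j}q_j\beta^j}{(1+\beta)^{n-j+1}} .
$$
The term $j=n$ exceeds $-\beta(1+\beta)^{n-1}$. The remaining terms have total modulus at most $(1+\beta)^{n-1}$. The whole sum thus exceeds $-(1+\beta)^n$, which proves Theorem 3(i). ∎

### B.3 Alternation in $\mu^2$

Set $\zeta=-\mu^2/M^2$ and $\epsilon=-\beta$. Then $u=\epsilon\sigma$ and
$$
\epsilon=\frac{2\zeta}{1-\zeta},\qquad\sigma=\frac s{2M^2(1-\zeta)} . \tag{B.1}
$$
Write $f\succeq g$ if $f-g$ has nonnegative Taylor coefficients in $(\epsilon,\sigma)$. The prefactor in (4.6) obeys $(r+\beta)^{-2}=[1-\epsilon-(1-r)]^{-2}\succeq1$.

Define
$$
Y=\frac1{1-\epsilon-\sigma},\qquad Y'=\frac1{1-\sigma-\epsilon\sigma P}.
$$
The three terms in the bracket of (4.6) satisfy
$$
\tfrac12\epsilon^2P^2\succeq0,\qquad(1+\epsilon P/2)^2\,Y\succeq(1+\epsilon)Y,\qquad\frac1{1+\sigma-\epsilon\sigma P}\succeq-Y' .
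$$
We claim that $Y\succeq Y'$. We have $Y-Y'=\epsilon Y'\,(1-\sigma P)Y$. Using $\sum_{j\ge1}p_j=1$,
$$
(1-\sigma P)\,Y=1+\epsilon\sum_{j\ge1}p_j\big(1-\epsilon^{j-1}\sigma^{j+1}\big)Y .
$$
The coefficient of $\epsilon^k\sigma^n$ in $Y$ is $\binom{k+n}k$, which is nondecreasing in both indices. Each term of the sum is therefore $\succeq0$, and the claim follows.

We conclude that
$$
\mathcal M\succeq2\lambda\,\epsilon\,\sigma^2\,Y\succeq2\lambda\,\epsilon\sum_{n\ge2}\sigma^n .
$$
The substitution (B.1) preserves nonnegativity of coefficients. Under it, $\epsilon\sigma^n$ contains $\zeta^ks^n$ with a strictly positive coefficient for every $k\ge1$. This proves Theorem 3(ii). ∎
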